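# Twist and subtract: Parity separation across two counting dichotomies

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $Z$ be the partition function of a counting problem. Knowing that $Z$ is #P-hard does not tell us how hard it is to decide $Z(I_0)=Z(I_1)$, since hardness proofs usually interpolate between many instances. For perfect matchings, Curticapean answered this question by *parity separation*, which writes a signed count as the difference of two unsigned ones.

We show that parity separation is possible for *every* hard problem in two standard families: counting CSPs with algebraic complex weights over any finite domain, and Boolean Holant problems with symmetric real algebraic signatures. For each problem in these families, either $Z$ is computable in polynomial time, or any Boolean circuit $C$ can be turned into two instances of linear size and bounded degree with

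$$Z(I_0)-Z(I_1)=J\cdot\sum_a(-1)^{C(a)},\qquad J\neq0 .$$

This has the following consequences for both families:

1. Deciding $Z(I_0)=Z(I_1)$ is in P or $\mathsf{C_=P}$-complete under many-one reductions.
2. For real weights, deciding $Z(I_0)>Z(I_1)$ is in P or PP-complete under many-one reductions.
3. The hard cases need time $2^{m^{1-o(1)}}$ on instances of size $m$, under the satisfiability hypothesis.

The two instances differ by a single twist in a ring of gates. For counting CSPs, suitable gates come from a factorization theorem for spin systems.

## 1 Introduction

Dichotomy theorems describe the complexity of evaluating partition functions very precisely. For counting constraint satisfaction problems, work of Dyer and Greenhill [11], Bulatov and Grohe [3], Bulatov [2], and Dyer and Richerby [12] led to the theorem of Cai and Chen [4]: every such problem with algebraic complex weights is in FP or #P-hard. For Boolean Holant problems, which include counting perfect matchings, the symmetric real case was settled by Huang and Lu [14] and the symmetric complex case by Cai, Guo and Williams [6]. A general dichotomy was recently given by Liu, Meng and Wang [17].

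These theorems use Turing reductions. They query many instances and combine the answers arithmetically, so they do not classify the problem of deciding whether *two* instances have the same value. For perfect matchings, Curticapean [10] solved this problem by expressing a $\pm1$-weighted count as the difference of two unweighted counts. He asked whether the method can be adapted to other counting problems.

His construction relies on hard constraints: matchgates enforce parity conditions exactly. Many counting problems have no such constraints. In the ferromagnetic Ising model, for instance, every assignment has positive weight, so no gate can forbid anything. We show that this is no obstacle.

For a Boolean circuit $C$, let $\operatorname{gap}(C)=\sum_a(-1)^{C(a)}$, where $a$ ranges over all inputs.

**Definition 1.** A counting problem with partition function $Z$ *admits parity separation* if a polynomial-time algorithm maps every circuit $C$ to instances $I_0,I_1$ of size $O(|C|)$ and bounded degree such that

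$$Z(I_0)-Z(I_1)=J\cdot\operatorname{gap}(C)$$

for some number $J=J(C)\neq0$. If the weights of the problem are real, we require $J>0$.

**Theorem 2 (Parity separation for #CSP).** *Let $\mathcal F$ be a finite set of functions on a finite domain with algebraic complex values. Then $\#\mathrm{CSP}(\mathcal F)$ is in FP or admits parity separation.*

**Theorem 3 (Parity separation for Holant).** *Let $\mathcal F$ be a finite set of symmetric Boolean signatures with real algebraic values. Then $\mathrm{Holant}(\mathcal F)$ is in FP or admits parity separation. In the second case, $J$ is computable in polynomial time.*

In Theorem 2, we do not claim that $J$ is easy to compute. None of our applications needs this.

### 1.1 $\mathsf{C_=P}$-completeness via parity separation

The class $\mathsf{C_=P}$ consists of the zero sets of GapP functions, that is, of differences of #P functions [13]. Deciding $\operatorname{gap}(C)=0$ is complete for it. Completeness transfers immediately to the equality version of any counting problem that has a parsimonious reduction from #SAT.

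For other problems, the results we know of are specific to individual problems. Besides [10], Bannach, Demaine, Gomez and Hecher [1] simulate GapP by subtracting two #2SAT instances. Chan and Pak [9] show for several problems, including independent sets and matchings in planar bipartite graphs, that equality testing is outside the polynomial hierarchy unless the hierarchy collapses. Their method constructs a small instance with any prescribed integer value, and it yields nondeterministic reductions. We obtain many-one completeness for all hard problems in both families, though not on planar inputs.

**Theorem 4.** *For every problem covered by Theorem 2 or 3, deciding $Z(I_0)=Z(I_1)$ is in P or $\mathsf{C_=P}$-complete under polynomial-time many-one reductions.*

### 1.2 Comparisons and lower bounds via parity separation

When $J>0$, our reduction also preserves signs. Since it has linear size, it gives quantitative lower bounds as well. The exponential-time hypothesis used in [10] has recently been refuted; see [18]. Following [18], we use the *satisfiability hypothesis* SH of Stearns and Hunt [19]. It states that CNF-SAT on inputs of length $m$ cannot be solved in time $O(2^{m^{1-\eta}})$ for any $\eta>0$.

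**Theorem 5.** *For every problem with real weights covered by Theorem 2 or 3, deciding $Z(I_0)>Z(I_1)$ is in P or PP-complete under polynomial-time many-one reductions. Under SH, the hard cases of this theorem and of Theorem 4 cannot be solved in time $O(2^{m^{1-\eta}})$ on inputs of size $m$, for any $\eta>0$.*

**Corollary 6.** *Equality testing is $\mathsf{C_=P}$-complete, and comparison is PP-complete, for each of the following:*

1. *Homomorphisms from simple bipartite graphs of bounded degree to a fixed graph $H$, provided that some component of $H$ is not a single vertex, a complete graph with all loops, or a complete bipartite graph.*
2. *The Ising partition function of cubic multigraphs, at any fixed algebraic edge weight $\beta>1$.*
3. *Matchings, perfect matchings and edge covers of cubic multigraphs, and Eulerian orientations of 4-regular multigraphs.*

The second item concerns a quantity that can be approximated efficiently [15].

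### 1.3 Where the difference comes from

We arrange copies of a symmetric gate in a ring and close the ring in two ways, once straight and once with a twist. This is the construction of Cai, Fürer and Immerman [5], used here on the inputs of a partition function. The difference of the two values isolates the alternating part of the gate. If the ports of the gate are exactly as wide as the number of available states, this part is a multiple of the determinant tensor, whatever the weights are. The difference thus enforces exact constraints that neither instance enforces alone.

The main task is to find a gate whose alternating part is nonzero. For counting CSPs, the obvious port width can fail, because a spin system may be a tensor product of smaller ones. We prove that all gates factor over a common product decomposition whose factors are universal in a suitable sense. We then match the port width to the largest factor. A congruence modulo a prime ideal prevents cancellation between factors.

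For Holant problems, variables cannot be copied. There we first use the ring to obtain the $2\times2$ determinant, and then build exact copying from it.

### Organization of this paper

Section 2 introduces gates and their closure. Section 3 analyzes the twisted ring. Sections 4 and 5 prove Theorems 2 and 3, and Section 6 derives the applications.

## 2 Preliminaries

### 2.1 Circuits

We assume that circuits consist of binary AND gates whose inputs and output may be negated. An *exactly-one constraint* demands that exactly one of three literals is true.

**Lemma 7 (folklore).** *From a circuit $C$, we can construct a system of $O(|C|)$ exactly-one constraints, in which every variable occurs, and a variable $x^*$, such that $\operatorname{gap}(C)$ is the sum of $(-1)^{x^*}$ over all solutions.*

*Proof.* Add a gate $z\wedge z$ for each input $z$ and for the output literal $z$, and let $x^*$ be the last of these gates. For each gate $g=a\wedge b$, introduce new variables $y,y',y''$ and the constraints $(g,y,\bar a)$, $(g,y',\bar b)$ and $(y,y'',b)$. Every assignment to $a,b$ extends uniquely, and the extension has $g=a\wedge b$. ∎

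### 2.2 Counting CSPs and Holant problems

Let $\mathcal F$ be a finite set of functions on a finite domain $D$. An instance $I$ of $\#\mathrm{CSP}(\mathcal F)$ consists of variables and constraints. Each constraint applies a function from $\mathcal F$ to a tuple of variables, which need not be distinct. The value $Z(I)$ is the sum, over all assignments, of the product of all constraints. The *degree* of $I$ is the largest number of occurrences of a variable.

An instance of $\mathrm{Holant}(\mathcal F)$ is a multigraph, with loops allowed. Its edges are variables over $\{0,1\}$, and each vertex applies a function from $\mathcal F$ to its incident edges. These functions are called *signatures*. A symmetric signature is written $[f_0,\dots,f_n]$, listing its values by Hamming weight. Applying one orthogonal matrix to every argument of every signature leaves $Z$ unchanged.

### 2.3 Gates and their closure

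A *gate* is an instance with a list of distinct external variables. For #CSP we call them *terminals*. For Holant they are dangling edges, called *legs*. The *signature* $\operatorname{Sig}(G)$ of a gate $G$ is the function of the external variables obtained by summing over all other variables. We often identify a gate with its signature.

For each arity, take the Zariski closure of the set of scalar multiples of gate signatures. Let $\mathcal C$ be the union of these closures. Composing gates is multilinear in their signatures, so $\mathcal C$ is closed under all such compositions. For #CSP, these include pointwise products, summation over a variable, and permuting, identifying or adding variables. By definition, a homogeneous polynomial that is nonzero at a member of $\mathcal C$ is also nonzero at an actual gate signature.

We write $f^{\circ k}$ for the pointwise $k$-th power of $f$. The next lemma is a form of the interpolation argument behind purification in [4].

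**Lemma 8.** *Let $\Lambda$ be the group generated by the nonzero values of $f$. Let $\psi:\Lambda\to\mathbb C^*$ be a homomorphism, extended by $\psi(0)=0$. Then $\psi\circ f$ lies in the Zariski closure of $\{f^{\circ k}:k\geq1\}$.*

*Proof.* A polynomial evaluated at $f^{\circ k}$ has the form $\sum_{\nu\in\Lambda}a_\nu\nu^k$. Its value at $\psi\circ f$ is $\sum_\nu a_\nu\psi(\nu)$. If the first sum vanishes for all $k\ge1$, then all $a_\nu$ vanish. ∎

For #CSP, the class $\mathcal C$ is therefore closed under complex conjugation, absolute values, real powers of positive values, and taking the indicator function of the support.

## 3 The twisted ring

Let $q\geq2$, and let $A$ be an ordered set with $|A|\leq q$. For $x\in A^q$, let $\varepsilon(x)=0$ if $x$ has a repeated entry. Otherwise $x$ is a permutation of $A$, and $\varepsilon(x)$ is its sign. Let $\tau$ exchange the first two entries of a tuple.

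Consider a function $R(x^1,x^2,x^3,x^4)$ of four *ports* $x^i\in A^q$. We call $R$ *even* if it is invariant under permuting the entries within each port, whenever the four signs multiply to $1$. For even $R$, put

$$R^\pm=\tfrac12\big(R(x^1,x^2,x^3,x^4)\pm R(\tau x^1,x^2,x^3,x^4)\big).$$

Then $R^+$ is symmetric in each port and $R^-$ is alternating in each port. Hence

$$R^-=r\cdot\varepsilon(x^1)\varepsilon(x^2)\varepsilon(x^3)\varepsilon(x^4)$$

for a number $r$, the *twist coefficient* of $R$. If $|A|<q$, then $R^-=0$ and we set $r=0$.

**Lemma 9 (Twisted ring).** *Let $R$ be even, let $u:A\to\mathbb C$, and let $e_1,\dots,e_{2n}\in A^q$ with $n\geq2$. For $b\in\{0,1\}$, define*

$$\mathrm{Ring}_b=\sum_{y^1,\dots,y^n\in A^q}\ \prod_{i=1}^n\Big(R(y^{i-1},y^i,e_{2i-1},e_{2i})\prod_{t=1}^q u(y^i_t)\Big),\qquad y^0:=\tau^by^n .$$

*Then*

$$\mathrm{Ring}_0-\mathrm{Ring}_1=2\Big(r\,q!\prod_{a\in A}u(a)\Big)^n\prod_{i=1}^{2n}\varepsilon(e_i).$$

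*Proof.* Expand every factor $R$ as $R^++R^-$. Suppose that a term uses $R^+$ and $R^-$ at two cyclically adjacent positions, which share the port $y^i$. Substituting $\tau y^i$ for $y^i$ negates this term, so it vanishes.

The term that uses only $R^+$ is the same for both values of $b$. The term that uses only $R^-$ has opposite signs for the two values. In it, each $y^i$ contributes $\sum_y\varepsilon(y)^2\prod_tu(y_t)$, which is $q!\prod_au(a)$ when $|A|=q$. ∎

## 4 Parity separation for counting CSPs

Let $K$ be the number field generated by the values of $\mathcal F$, and let $T$ be the number of roots of unity in $K$. Any subgroup of $K^*$ generated by $T$-th powers is torsion-free.

A matrix is *block-rank-one* [3] if any two of its rows are linearly dependent or have disjoint supports. This condition is Zariski closed. We view a function as a matrix by splitting its variables into row and column variables.

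**Definition 10.** The set $\mathcal F$ is *tame* if $A^{\circ T}$ is block-rank-one for every matrix $A$ obtained from a gate signature in this way.

### 4.1 Tame languages are easy

We use the algorithm of Cai and Chen. View a function $f$ of arity $n\geq2$ as a matrix with rows indexed by $D^{n-1}$. Write $x\sim_fy$ if rows $x$ and $y$ are nonzero and linearly dependent. By [4], $\#\mathrm{CSP}(\mathcal F)$ is in FP if the following three conditions hold for the gate signatures $f$:

* **Block orthogonality.** For every purification $f'$ of $f$, the matrix $|f'|$ is block-rank-one. Any two independent rows of $f'$ with proportional absolute values are orthogonal on each level set of these absolute values. (A purification is a scalar multiple of $\psi\circ f$, for a particular homomorphism $\psi$ as in Lemma 8.)
* **Type partition.** The *type* of a prefix of a row index is the set of $\sim_f$-classes that contain an extension of it. Prefixes of equal length have equal or disjoint types.
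* **Mal'tsev.** The supports of all $f$ and all relations $\sim_f$ have a common polymorphism $\varphi$ with $\varphi(a,a,b)=b$ and $\varphi(a,b,b)=a$.

Liu and Meng [16] showed that the first condition implies the other two. We verify all three directly.

**Lemma 11.** *If $\mathcal F$ is tame, then $\#\mathrm{CSP}(\mathcal F)$ is in FP.*

*Proof.* The condition in Definition 10 passes to $\mathcal C$. Hence every nonnegative matrix in $\mathcal C$ is block-rank-one.

Let $f\in\mathcal C$, which includes the case of a purification. Then $|f|$ is block-rank-one. For $s\geq1$, let $B_s\in\mathcal C$ be the Hermitian Gram matrix of the rows of $f\cdot|f|^{s-1}$. Since $|B_s|$ is block-rank-one, $B_s(x,y)\neq0$ implies $|B_s(x,y)|^2=B_s(x,x)B_s(y,y)$. By Cauchy–Schwarz, this implies $x\sim_fy$. Independent rows $x,y$ thus satisfy

$$\sum_af(x,a)\overline{f(y,a)}\,|f(x,a)f(y,a)|^{s-1}=0\qquad\text{for all }s\geq1 .$$

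A Vandermonde argument gives block orthogonality. Moreover, $\sim_f$ is the support of $B_1$.

Let $\mathcal R$ be the set of relations whose indicator functions lie in $\mathcal C$. It contains all supports and all relations $\sim_f$, and it is closed under conjunction and projection. In any matrix form of a member of $\mathcal R$, any two rows are equal or disjoint. Applying this to the relation $\exists x':(x,x')\sim_fy$, with rows $x$ and columns $y$, gives the type partition condition.

The last step is standard; compare [12]. The ternary polymorphisms of $\mathcal R$ form a relation with coordinate set $D^3$. This relation lies in $\mathcal R$, since only finitely many operations have to be excluded. Project it to the row coordinates $(a,a,b)$ and the column coordinates $(a,b,b)$, where $a\neq b$ is required for the columns only. The first, second and third projection operations give entries of the form $(u,v)$, $(u,v')$ and $(u',v')$. So $(u',v)$ is an entry as well, and it comes from a Mal'tsev polymorphism. ∎

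### 4.2 Passing to a single matrix

From now on, $\mathcal F$ is not tame. All congruences below take place in the local ring of a prime ideal $\mathfrak p$ of $K$.

**Lemma 12.** *There are a symmetric gate signature $M:X\times X\to K$, where $X$ is a power of $D$, and a prime ideal $\mathfrak p$ above an odd prime $p>|X|$, such that:*

1. *The support of $M$ is a disjoint union of squares $S\times S$. We call the sets $S$ blocks.*
2. *On some block, $M$ has rank at least $2$.*
3. *The nonzero entries of $M$ generate a torsion-free group and are congruent to $1$ modulo $\mathfrak p$. They are positive if $K$ is real.*

*Proof.* After taking a $T$-th power, we have a gate matrix $A$ that is not block-rank-one and whose nonzero entries generate a torsion-free group. Let $X$ index its rows. Embed this group into the positive reals, and let $A_+$ be the resulting nonnegative matrix. It has two independent rows $a,b$ with intersecting supports.

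For a matrix $Y$, put $B(Y)=(YY^\top)^{|X|}$. The support of $B=B(A_+)$ is an equivalence relation on the nonzero rows, and it contains $(a,b)$. The matrix $B$ is positive semidefinite with the same kernel as $A_+^\top$. Therefore $B(a,a)B(b,b)>B(a,b)^2>0$.

Consider the polynomial in $Y$ obtained by multiplying

$$\big(B(Y)(a,a)\,B(Y)(b,b)\big)^T-B(Y)(a,b)^{2T}$$

by all entries of $B(Y)$ in the support of $B(A_+)$. It is nonzero at $A_+$. By Lemma 8, it is nonzero at some $A^{\circ s}$. The gate $M_0=B(A^{\circ s})$ then has the same support as $B(A_+)$, and $M_0(a,a)M_0(b,b)/M_0(a,b)^2$ is not a root of unity.

Choose $\mathfrak p$ above a large prime so that all nonzero entries of $M_0$ are units at $\mathfrak p$. Let $\kappa$ be the number of nonzero elements of its residue field, and put $M=M_0^{\circ T\kappa}$. ∎

We keep the notation $\kappa$. It is a multiple of $p-1$, and hence even.

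A multigraph $G$ becomes an instance of $\#\mathrm{CSP}(\mathcal F)$ when we replace each vertex by a tuple of variables and each edge by the gate $M$. This changes size and degree by constant factors. If $G$ is connected and has an edge, the value of this instance is $\sum_SZ_S(G)$, where $Z_S$ is the partition function of $M$ on the block $S$. Loops count twice towards degrees.

### 4.3 Factoring a block

Fix a block $S$. In this subsection and the next, gates are multigraphs, and $\mathcal C$ refers to the single function $M$ on the domain $S$. Let $\Lambda$ be the group generated by the entries. Fix an injective homomorphism $\lambda:\Lambda\to(\mathbb R,+)$, and put $L=\lambda\circ M$.

We work with entrywise logarithms of gates, which also appear in recent work on planar homomorphisms [8]. Let $\mathcal L$ be the set of real functions $f$ with $e^f\in\mathcal C$. Let $\mathcal K\supseteq\mathcal L$ be the set of functions obtained from $\mathcal L$ by fixing some variables to elements of $S$. Lemma 8 gives $L\in\mathcal L$, and it shows that both $\mathcal L$ and $\mathcal K$ have the following properties:

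* In each arity, they are real vector spaces containing the constant functions. In particular, they are closed under limits and under derivatives with respect to parameters.
* They are closed under permuting, identifying and adding variables.
* They are closed under $f(x,y)\mapsto\log\sum_ye^{f(x,y)}$.

Consequently, they are closed under cumulants. Let $Y$ be a random tuple with law proportional to $e^{f_0}$. The joint cumulant of $f_1(x,Y),\dots,f_k(x,Y)$ is

$$\frac{\partial^k}{\partial t_1\cdots\partial t_k}\Big|_{t=0}\ \log\sum_y\exp\Big(f_0(y)+\sum_it_if_i(x,y)\Big).\tag{1}$$

As a function of $x$, it lies in $\mathcal L$ (or $\mathcal K$) whenever $f_0,\dots,f_k$ do.

Call a partition $P$ of $S$ *free* if $\mathcal K$ contains every real function, of any arity, that depends only on the $P$-classes of its arguments. The partition with one class is free.

**Lemma 13.** *If rows $a$ and $b$ of $M$ are not proportional, then some free partition separates $a$ from $b$.*

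*Proof.* Consider the points $v_h=L(h,\cdot)\in\mathbb R^S$ for $h\in S$. The functional $v\mapsto v(a)-v(b)$ is not constant on them. It is therefore not constant on some edge of their convex hull. Let $H$ be the set of all $h$ with $v_h$ on this edge. For $h\in H$, write $v_h=v_{h_0}+\theta_h\delta$. Then $\delta(a)\neq\delta(b)$, and $\theta$ is not constant on $H$.

The edge is a face, so some linear combination $u(h)=\sum_cs_cL(h,c)$ is maximal exactly on $H$. We have $u\in\mathcal K$. For any $f\in\mathcal K$, it follows that

$$\log\sum_{h\in H}e^{f(x,h)}=\lim_{t\to\infty}\Big(\log\sum_{h\in S}e^{f(x,h)+tu(h)}-t\max u\Big)\in\mathcal K .$$

Apply this to $f=\sum_{i=0}^kt_iL(h,x_i)$, where $x_0$ is fixed to an element with $\delta(x_0)\neq0$. Then subtract the terms $t_iL(h_0,x_i)$. With $\Phi(s)=\log\sum_{h\in H}e^{\theta_hs}$, we obtain

$$\Phi\big(s+t_1\delta(x_1)+\dots+t_k\delta(x_k)\big)\in\mathcal K\qquad\text{for all real }s,t_1,\dots,t_k .$$

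The function $\Phi$ is strictly convex with bounded derivative, so it is not a polynomial. Choose $s$ with $\Phi^{(k)}(s)\neq0$. Differentiating in $t_1,\dots,t_k$ at zero gives $\delta(x_1)\cdots\delta(x_k)\in\mathcal K$.

Identifying variables yields all monomials in the values of $\delta$, and these span all functions of those values. So the level sets of $\delta$ form a free partition. ∎

Let $P_1,\dots,P_m$ be the free partitions that have no strictly finer free partition. Let $S_j$ be the set of classes of $P_j$, and let $\pi_j:S\to S_j$ be the class map. We apply $\pi_j$ to tuples entrywise.

**Lemma 14.** *Let $f\in\mathcal K$, and let $Y$ be a random tuple with law proportional to $e^f$. Then $\pi_1(Y),\dots,\pi_m(Y)$ are mutually independent.*

*Proof.* Let $I\subseteq\{1,\dots,m\}$ with $|I|\geq2$. For $j\in I$, let $\phi_j(Y)$ be a real function of $\pi_j(Y)$. Suppose that the joint cumulant $c$ of these random variables is nonzero.

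Let $g_j(x)$ be any real function of $\pi_j(x)$, where $x$ is a tuple of any length. Since $P_j$ is free, $g_j(x)\phi_j(y)$ lies in $\mathcal K$. By (1), so does $c\prod_{j\in I}g_j(x)$. These products span all functions that depend only on the common refinement of the $P_j$ with $j\in I$. This refinement is therefore free, which contradicts the choice of the $P_j$.

So all these cumulants vanish. The moment–cumulant formula now gives $\mathbb E\prod_j\phi_j(Y)=\prod_j\mathbb E\phi_j(Y)$ for all choices of $\phi_1,\dots,\phi_m$. ∎

Applied to the uniform distribution, Lemma 14 shows that $\pi=(\pi_1,\dots,\pi_m)$ maps $S$ onto $S_1\times\dots\times S_m$. In particular, $m\le|S|$.

Fix $o\in S$ and put $\omega=\pi(o)$. For $\alpha\in S_j$, let $\omega[\alpha]$ be $\omega$ with its $j$-th entry replaced by $\alpha$. Define

$$\mu(a)=M(a,o),\qquad N(a,b)=\frac{M(a,b)M(o,o)}{\mu(a)\mu(b)},\qquad W_d(\xi)=\sum_{a\in\pi^{-1}(\xi)}\mu(a)^d .$$

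By Lemma 13, $N(a,b)$ depends only on $\pi(a)$ and $\pi(b)$. Also $W_d(\xi)\equiv|\pi^{-1}(\xi)|$ modulo $\mathfrak p$, so $W_d(\xi)$ is a unit.

The $j$-th *factor* of $S$ is the spin system on $S_j$ with the following edge weights, and the following weights for vertices of degree $d$:

$$N_j(\alpha,\beta)=N(\omega[\alpha],\omega[\beta]),\qquad w_{j,d}(\alpha)=W_d(\omega[\alpha])/W_d(\omega).$$

We write $Z_j$ and $\operatorname{Sig}_j$ for partition functions and signatures in this factor. In $\operatorname{Sig}_j$, only non-terminal vertices carry vertex weights.

**Lemma 15 (Factorization).** *For every gate $G=(V,E)$ and every assignment $x$ to its terminals,*

$$\operatorname{Sig}(G,x)=M(o,o)^{-|E|}\prod_{v\text{ terminal}}\mu(x_v)^{\deg v}\prod_{v\text{ not terminal}}W_{\deg v}(\omega)\ \prod_{j=1}^m\operatorname{Sig}_j(G,\pi_j(x)).$$

*Proof.* It suffices to show

$$N(\xi,\zeta)=\prod_jN_j(\xi_j,\zeta_j)\qquad\text{and}\qquad W_d(\xi)\,W_d(\omega)^{m-1}=\prod_jW_d(\omega[\xi_j]).$$

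Apply Lemma 14 to $f=d\cdot L(\cdot,o)$. It gives the second identity, for every $d\geq0$, with each $\mu(a)$ replaced by $e^{\lambda(\mu(a))}$. Both sides then have the form $\sum_{\nu\in\Lambda}n_\nu e^{d\lambda(\nu)}$, with integers $n_\nu$ that do not depend on $d$. Since $\lambda$ is injective, the coefficients on the two sides agree. Substituting $\nu^d$ for $e^{d\lambda(\nu)}$ proves the second identity.

Next apply Lemma 14 to $f=\lambda\circ N\in\mathcal K$. It shows that $W_0(\xi)W_0(\zeta)e^{\lambda(N(\xi,\zeta))}$ is a product of functions of the pairs $(\xi_j,\zeta_j)$. As $W_0$ is a product over $j$, so is $e^{\lambda\circ N}$. The first identity follows from $N(\omega,\omega)=1$ and the injectivity of $\lambda$. ∎

### 4.4 An even gate

Let $Q$ be the largest size of a factor, taken over all blocks. Lemmas 12 and 13 give $Q\geq2$. Put $q=Q^2\geq4$.

A *node* is an ordered pair of vertices. In the factor $S_j$, its *color* lies in $A=S_j^2$, so there are at most $q$ colors. We consider gates whose terminals form four ports of $q$ nodes each. The group $\Gamma=\mathfrak S_q\wr\mathfrak S_4$ acts on the terminals, by permuting the nodes within ports and by permuting the ports. Let $\chi(\gamma)$ be the product of the four signs of the permutations within ports, and let $\Gamma_0=\ker\chi$.

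If $\Gamma_0$ acts on a gate by automorphisms, then the signature of that gate is even in every factor of every block.

**Lemma 16.** *There is a connected gate $R$ on which $\Gamma_0$ acts by automorphisms, and whose twist coefficient is nonzero in some factor.*

*Proof.* Fix a block $S$ and a factor with $|S_j|=Q$. For each $\alpha\in S_j$, choose a representative in $\pi^{-1}(\omega[\alpha])$. Let $s$ list all $q$ ordered pairs of representatives, and put $\mathbf s=(s,s,s,s)$.

Since $P_j$ is free, there are $f\in\mathcal L$ and a tuple $c$ over $S$ such that, for ports $x^1,x^2$ and a single variable $x'$,

$$f(x^1,x^2;x',c)=\varepsilon(\pi_jx^1)\,\varepsilon(\pi_jx^2)\,[\pi_j(x')=\omega_j].$$

Let $z$ stand for all variables of $f$ after the semicolon, and define

$$a(z)=\sum_{\rho,\rho'\in\mathfrak S_q}\operatorname{sgn}(\rho)\operatorname{sgn}(\rho')\,f(\rho s,\rho's;z).$$

At $z=(x',c)$, this equals $(q!)^2[\pi_j(x')=\omega_j]$, so $a$ is not constant. For uniformly random $z$, put

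$$\tilde f(x^1,x^2,x^3,x^4)=\operatorname{Cov}\big(f(x^1,x^2;z),\,f(x^3,x^4;z)\big).$$

By (1), $\tilde f$ lies in $\mathcal L$; no fixed variables remain. Moreover,

$$\sum_{\gamma\in\Gamma}\chi(\gamma)\tilde f(\gamma\mathbf s)=24\operatorname{Var}a(z)>0 .$$

The homogeneous polynomial $\prod_{\gamma\in\Gamma_0}g(\gamma\mathbf s)-\prod_{\gamma\notin\Gamma_0}g(\gamma\mathbf s)$ is thus nonzero at $g=e^{\tilde f}\in\mathcal C$. So it is nonzero at some actual gate $g$. We may delete the components of $g$ without terminals, since they contribute a nonzero scalar.

To form $R$, take one copy of $g$ for each $\gamma\in\Gamma_0$ and attach it to the terminals according to $\gamma$. Then join every two terminals by an additional edge. This makes $R$ connected and multiplies its signature by a nonzero $\Gamma$-invariant function. Hence $\operatorname{Sig}(R)$ takes different values at $(s,s,s,s)$ and $(\tau s,s,s,s)$.

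Now apply Lemma 15 to these two assignments. The terms involving $\mu$ agree, because $\Gamma_0$ is transitive on nodes and preserves degrees. The terms $\operatorname{Sig}_i$ with $i\neq j$ agree, because $\pi_i$ is constant on the representatives. So the values of $\operatorname{Sig}_j(R)$ differ. ∎

### 4.5 Rainbow colorings

Let $H$ be a hypergraph whose hyperedges are ordered $q$-tuples of nodes, with repeated hyperedges allowed. Define

$$\operatorname{Rain}(H)=\sum_{\sigma:V(H)\to\{1,\dots,q\}}\ \prod_{e\in E(H)}\varepsilon(\sigma(e)).$$

Only colorings in which every hyperedge is *rainbow*, that is, has $q$ distinct colors, contribute.

**Lemma 17.** *From a circuit $C$, we can construct a hypergraph $H$ without isolated nodes such that $\operatorname{Rain}(H)$ is a positive constant, depending on $C$, times $\operatorname{gap}(C)$. It has $2k$ hyperedges, where $k=O(|C|)$ is divisible by $\kappa$.*

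*Proof.* Start from the system of Lemma 7. Listing a hyperedge twice requires it to be rainbow and cancels its sign. We list every hyperedge twice, with two exceptions named below.

Introduce reference nodes $z_1,\dots,z_q$. For each variable $x$, add nodes $x,\bar x$ and the hyperedge $(x,\bar x,z_3,\dots,z_q)$. As the two exceptions, add one copy of $(z_1,\dots,z_q)$ and one further copy of the hyperedge of $x^*$.

The product of these two signs is invariant under renaming colors. At the cost of a factor $q!$, we may therefore assume that $z_i$ has color $i$. Each literal then has color $1$, read as false, or color $2$, read as true. The sign of a coloring is $(-1)^{x^*}$.

We can require two nodes to differ by placing them in a hyperedge with $q-2$ new nodes. This contributes a factor $(q-2)!$. For each exactly-one constraint on literals $a,b,c$, add the following:

* A hyperedge $(u_a,u_b,u_c,z_2,z_5,\dots,z_q)$ with new nodes $u_a,u_b,u_c$, which must differ from $a,b,c$ respectively. The number of ways to color the new nodes is twice the number of true literals.
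* For each of the three pairs of literals, a hyperedge $(u,u',z_1,z_4,\dots,z_q)$ with new nodes $u,u'$, which must differ from the first and second literal respectively. The number of ways to color them is the number of false literals in the pair.

The constraint contributes $4((q-2)!)^9$ if exactly one literal is true, and $0$ otherwise. Finally, add pairs of copies of an existing hyperedge until $\kappa$ divides $k$. ∎

### 4.6 Assembling the instances

*Proof of Theorem 2.* By Lemma 11, we may assume that $\mathcal F$ is not tame. Given $C$, construct $H$ as in Lemma 17.

**Bounding the degree.** Replace each node of $H$ by one copy per occurrence, and order these copies cyclically. For each copy $v$ with successor $v'$, add a tuple $y$ of $q-1$ new nodes and the hyperedges $(v,y)$ and $(v',y)$. In a rainbow coloring, $v$ and $v'$ have the same color, $y$ can be colored in $(q-1)!$ ways, and the two signs cancel.

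The resulting hypergraph $H'$ has $2n$ hyperedges, where $n=(2q+1)k$. Copies occur in three hyperedges and new nodes in two. In every rainbow coloring, each color appears on exactly $2k$ copies, once for each hyperedge of $H$. It therefore appears on exactly $2k(q-1)$ new nodes.

**The two graphs.** Arrange $n$ copies of $R$ as in Lemma 9, with the hyperedges of $H'$ as $e_1,\dots,e_{2n}$. Let $G_0$ and $G_1$ be the straight and the twisted multigraph, and let $I_0,I_1$ be the corresponding instances. Both graphs are connected and have bounded degree. They have the same degree sequence, and their number of vertices is a constant multiple of $k$.

**One factor.** Fix a block $S$ and a factor $j$, and let $r$ be the twist coefficient of $R$ in it. By transitivity, the two vertices of every terminal node of $R$ have the same pair of degrees $(d_1,d_2)$. A node that occurs in $t$ ports thus has weight

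$$u_t(\alpha,\beta)=w_{j,td_1}(\alpha)\,w_{j,td_2}(\beta).$$

Let $U_t\neq0$ be the product of $u_t$ over all colors. By the count above, the node weights of $H'$ have the same product in every rainbow coloring. Lemma 9 gives

$$Z_j(G_0)-Z_j(G_1)=2\,c_{S,j}^{\,k}\operatorname{Rain}(H),\qquad c_{S,j}=(r\,q!\,U_2)^{2q+1}\big(U_3U_2^{q-1}((q-1)!)^q\big)^2 .$$

This includes factors with fewer than $Q$ elements, where $r=0$. By Lemma 16, some $c_{S,j}$ is nonzero.

**All factors.** Apply Lemma 15 without terminals, telescope the difference of the two products, and sum over blocks. We obtain

$$Z(I_0)-Z(I_1)=2\operatorname{Rain}(H)\sum_{S,j}c_{S,j}^{\,k}J_{S,j},\tag{2}$$

where

$$J_{S,j}=M(o,o)^{-|E|}\prod_{v\in V}W_{\deg v}(\omega)\ \prod_{i<j}Z_i(G_1)\prod_{i>j}Z_i(G_0).$$

It remains to show that the sum in (2) is nonzero. Modulo $\mathfrak p$, all edge weights equal $1$. Put $n_0=|\pi^{-1}(\omega)|$ and $n_i=\sum_{\alpha\in S_i}|\pi^{-1}(\omega[\alpha])|$. Then

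$$W_d(\omega)\equiv n_0\qquad\text{and}\qquad Z_i(G_b)\equiv(n_i/n_0)^{|V|}.$$

The integers $n_0,n_i$ lie between $1$ and $p-1$, and $p-1$ divides $|V|$. Hence $J_{S,j}\equiv1$.

Let $c_*$ be a coefficient $c_{S,j}$ of least $\mathfrak p$-adic valuation. Since $\kappa$ divides $k$, the power $(c_{S,j}/c_*)^k$ is congruent to $1$ if the two valuations agree, and to $0$ otherwise. After division by $c_*^k$, the sum in (2) is therefore congruent to the number of coefficients of least valuation. This number lies between $1$ and $|X|<p$, so the sum is nonzero.

If $K$ is real, then every $J_{S,j}$ is positive and $k$ is even, so the sum is positive. Lemma 17 completes the proof. ∎

## 5 Parity separation for Holant problems

We view a gate with four legs as an operator on $\mathbb C^2\otimes\mathbb C^2$. Let $\mathsf S$ be the swap, and let $\Pi=(\mathrm{id}+\mathsf S)/2$ be the projection onto the three-dimensional space $\mathrm{Sym}^2$ of symmetric tensors.

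A *rank-three gate* is a gate $\Theta$ of rank three with $\Theta=\Pi\Theta\Pi$. Cai, Guo and Williams [6] showed by interpolation that such gates imply #P-hardness. We show that they imply parity separation. Then we show that symmetric real signatures without such a gate are tractable.

### 5.1 Rank-three gates

Here $q=2$, and $\varepsilon$ is the matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Put $Y=-i\varepsilon$. We direct the edges and call them *wires*. We express operators in the eigenbasis $(1,i),(1,-i)$ of $Y$, so that every wire carries a bit and $Y=\operatorname{diag}(1,-1)$. Since $Y^\top=-Y$, reversing a wire flips its bit.

The operator $\mathsf E=(\mathrm{id}+Y\otimes Y)/2$ forces the bits on two wires to be equal. Reversing one of the two wires turns it into an operator that forces them to differ.

**Lemma 18.** *If $\mathcal F$ has a rank-three gate $\Theta$, then it has an even gate $R$, with four ports of two legs each, whose twist coefficient is nonzero.*

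*Proof.* **Operators in the closure.** On $\mathrm{Sym}^2$, the operator $\Theta$ is invertible. A polynomial in the entries of $\Theta^k$ is an exponential polynomial in $k$ with nonzero bases. If it vanishes for all $k\geq1$, it vanishes at $k=0$, where the operator is $\Pi$. So $\Pi$ lies in the Zariski closure of the powers of $\Theta$.

Let $\mathsf U$ be the operator that joins the two inputs to each other and the two outputs to each other. The operators $\mathrm{id},\mathsf S,\mathsf U$ are the three pairings of four legs, and permuting legs permutes them. Thus $\mathrm{id}+\mathsf U\in\mathcal C$. Its powers are $\mathrm{id}+\frac{3^k-1}2\mathsf U$. Hence $\mathrm{id}+t\mathsf U\in\mathcal C$ for all $t$, and likewise $\mathrm{id}+t\mathsf S\in\mathcal C$. The products

$$(\mathrm{id}+t\mathsf S)(\mathrm{id}+t'\mathsf U)=\mathrm{id}+t\mathsf S+t'(1+t)\mathsf U$$

show that $\mathcal C$ contains all linear combinations of the three pairings. Since $Y\otimes Y=\mathsf S-\mathsf U$, it contains $\mathsf E$ and $3\,\mathrm{id}+Y\otimes Y$.

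The latter operator gives weight $4$ to equal bits and weight $2$ to different bits. Apply it between one closed wire and each of four open wires. Up to a scalar, we obtain the diagonal operator $G_*\in\mathcal C$ on four wires whose entry at a string of Hamming weight $w$ is $2^w+2^{4-w}$.

**The construction.** Let $G$ be any gate on four wires, and let $P=\Theta g$ for any gate $g$ on two wires. Then $P$ is symmetric in its two outputs. As $\mathsf E=\Pi\mathsf E$, the Zariski closure of the multiples of such $P$ contains $\mathsf E$.

To *double* a wire, lead it into $P$ together with an auxiliary wire. Run the two outputs in parallel into $P^\top$. Continue the wire from the first output of $P^\top$, and feed the second output back as the auxiliary wire. The two parallel branches are interchangeable.

Take eight wires $(i,b)$ with $i\in\mathbb Z_4$ and $b\in\{0,1\}$. The starting points of $(i,0)$ and $(i,1)$ form port $i$, and their endpoints are joined to each other. Double each wire, and then double both branches. Each wire now has four branches, indexed by two bits.

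For each $\beta\in\mathbb F_2^4$ of even weight, add a copy of $G$. Its $i$-th wire is the branch $(\beta_{i+1},\beta_{i+2})$ of the wire $(i,\beta_i)$. Every branch is used exactly once. Call the resulting gate $R$.

Translation by a vector of even weight maps $R$ to itself, up to exchanging symmetric legs of copies of $P$ and $P^\top$. So $R$ is even.

**The twist coefficient.** This coefficient is a polynomial in $P$ and $G$, homogeneous in each. We evaluate it at $P=\mathsf E$ and $G=G_*$. All branches of a wire then carry the same bit, and the two wires of each port carry opposite bits.

Depending on the parity of the assignment, the value of $R$ is the product of the entries of $G_*$ over all even strings or over all odd strings. These products are $17^2\cdot8^6$ and $10^8$, which differ. So the polynomial is nonzero, and it is nonzero at some actual gates $P$ and $G$. ∎

**Lemma 19.** *Suppose that $\mathcal F$ has a rank-three gate $\Theta$. From a circuit $C$, we can construct an instance $\Omega$ of $\mathrm{Holant}(\mathcal F\cup\{\varepsilon\})$ of size $O(|C|)$ with $Z(\Omega)=c\cdot\operatorname{gap}(C)$. The number $c\neq0$ is computable in polynomial time, and $\varepsilon$ occurs an even number of times.*

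*Proof.* We first realize $\Pi$ exactly, up to a nonzero scalar. Write $\Theta=\sum_{a=1}^3s_a\otimes s'_a$, where both families are bases of $\mathrm{Sym}^2$. The matrices $s'_a\varepsilon$ form a basis of the traceless $2\times2$ matrices. On these, $\operatorname{tr}(ABC)$ is a nonzero alternating trilinear form.

Take three copies of $\Theta$, and join their primed sides in a triangle through three copies of $\varepsilon$. This realizes a nonzero multiple of

$$\sum_{\rho\in\mathfrak S_3}\operatorname{sgn}(\rho)\,s_{\rho(1)}\otimes s_{\rho(2)}\otimes s_{\rho(3)} .$$

Up to a nonzero scalar, this tensor does not depend on the basis, so we may take the $s_a$ to be real and orthonormal. Contracting two copies along two pairs of legs gives $2\sum_as_a\otimes s_a=2\Pi$. We then obtain $\mathsf E$ from

$$\mathsf E=\Pi\,(Y\otimes\mathrm{id})\,\Pi\,(Y\otimes\mathrm{id}).$$

Now take the system of Lemma 7, with $m$ constraints. Create a closed wire for each variable, and one for a reference variable $z$.

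For a constraint $(a,b,c)$, join two copies of $\Pi$ in a cycle, so that two wires run in each direction. Using $\mathsf E$ and its reversed form, tie the wires in one direction to $a,b$, and those in the other direction to $\bar c,z$. This contributes the square of the entry of $\Pi$ in row $(a,b)$ and column $(\bar c,z)$.

For $z=0$, this contribution is nonzero exactly if $a+b+c=1$. It then equals $1$ if $c$ is true, and $1/4$ otherwise. We use the construction for all three cyclic rotations of the constraint, so every satisfied constraint contributes $1/16$.

Finally, place $Y$ on the wires of $x^*$ and $z$. Flipping all bits preserves all weights, so the value is $2\cdot16^{-m}\operatorname{gap}(C)$, up to the known scalars in our realizations. Every step uses an even number of copies of $\varepsilon$. ∎

### 5.2 Signatures without a rank-three gate

A symmetric signature is *degenerate* if it is a multiple of $u^{\otimes n}$ for a vector $u$. We write $\langle\cdot,\cdot\rangle$ for the standard bilinear form, and $\mathrm{EQ}_n$ for the equality signature.

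**Lemma 20.** *If a finite set $\mathcal F$ of symmetric real algebraic signatures has no rank-three gate, then $\mathrm{Holant}(\mathcal F)$ is in FP.*

*Proof.* Consider a gate that is symmetric in its first two legs. Its *slices* are the $2\times2$ matrices obtained by fixing all other legs. They cannot span $\mathrm{Sym}^2$. Otherwise, since the gate is real, contracting two copies along the other legs would give a rank-three gate.

We apply this observation to the following *test gate*, defined for symmetric gates $f,g$ of arity at least three. Take two copies of $g$ and leave the first leg of each dangling. For every other position, plug the two corresponding legs into a new copy of $f$, whose remaining legs dangle. The test gate is symmetric in its first two legs. The span of its slices contains every tensor obtained by replacing the copies of $f$ with elements of the span of the slices of $f$.

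**Step 1: The form of a symmetric gate.** Let $f$ be a non-degenerate symmetric gate of arity $n\geq3$. Some nonzero real symmetric matrix is orthogonal to all its slices.

Suppose that this matrix is singular. After a rotation, $f=[\alpha,\beta,0,\dots,0]$ with $\beta\neq0$. Its slices span $e_0\otimes e_0$ and $e_0\otimes e_1+e_1\otimes e_0$. In the test gate with $g=f$, insert the second tensor at zero, one or two positions, and the first tensor elsewhere. With $v=(\alpha,\beta)$ and $v'=(\beta,0)$, we obtain

$$v\otimes v,\qquad v\otimes v'+v'\otimes v,\qquad 2\,v'\otimes v' .$$

These span $\mathrm{Sym}^2$, a contradiction.

So the matrix is invertible. It factors into two independent linear forms, which gives $f=\alpha\,a^{\otimes n}+\beta\,b^{\otimes n}$ with $a,b$ independent and $\alpha\beta\neq0$. The slices span $a\otimes a$ and $b\otimes b$. The unordered pair of lines through $a$ and $b$ is thus determined by $f$, and it is closed under conjugation. We call it a *frame*.

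**Step 2: The possible frames.** Let $f$ and $g$ have frames $\{a,b\}$ and $\{a',b'\}$. The span of the slices of their test gate contains $v_k\otimes v_k$, where $v_k$ is obtained by plugging $a$ into $k$ legs of $g$, and $b$ into all remaining legs but the first.

Suppose that all four pairings between the two frames are nonzero. Then the ratio of the two coordinates of $v_k$ in the basis $a',b'$ is a geometric sequence in $k$, with quotient

$$\zeta=\frac{\langle a',a\rangle\langle b',b\rangle}{\langle a',b\rangle\langle b',a\rangle}\neq1 .$$

Unless $\zeta=-1$, the vectors $v_0,v_1,v_2$ are pairwise independent, and their tensor squares span $\mathrm{Sym}^2$. Hence one of the pairings vanishes, or $\zeta=-1$.

First take $g=f$. If $a,b$ are real and not orthogonal, then $\zeta>0$. If $b=\bar a$ and $\langle a,a\rangle\neq0$, then again $\zeta>0$. So each frame is either a real orthogonal pair or the pair $\{(1,i),(1,-i)\}$. In both cases, its lines are orthogonal in the Hermitian sense. For two distinct real frames, $\zeta=-1$ says that they form the angle $\pi/4$.

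Attaching an invertible binary gate $B$ to every leg of $f$ gives a gate with frame $\{Ba,Bb\}$. So every such $B$ maps frames to frames.

**Step 3: At most one frame.** We split degenerate signatures into unary ones. If no frame occurs, then all remaining signatures have arity at most two, and $Z$ is computed by multiplying matrices along paths and cycles.

If exactly one frame occurs, use it as a basis. Every edge then acts as an equality or a disequality, and every remaining signature is supported on at most two complementary strings. Each connected component has at most two contributing assignments, which we find by propagation.

**Step 4: At least two frames.** One of the frames is real, so after a rotation it is the standard basis. Call a real vector *aligned* if it is zero or its angle with the first axis is a multiple of $\pi/4$. All real frames consist of aligned vectors.

Let $B$ be an invertible binary gate. It maps frames to frames, so $B^\top B$ is diagonal in two different frames and hence scalar. Thus $B$ is a multiple of an orthogonal matrix, and its columns are aligned.

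Let $f=\alpha\,a^{\otimes n}+\beta\,b^{\otimes n}$ have a real frame, with unit vectors $a,b$. Contracting two copies along $n-1$ legs gives an invertible binary gate, so $|\alpha|=|\beta|$. Up to a scalar, $f$ is one of

$$[1,0,\dots,0,\pm1],\qquad[1,0,1,0,\dots],\qquad[0,1,0,1,\dots].$$

For the standard frame, contracting two copies along $n-2$ legs gives a multiple of $\mathrm{EQ}_4$. From it we obtain all equalities of even arity.

If a nonzero multiple of $u^{\otimes n}$ is a gate, with $u$ real, then so is a nonzero multiple of $u\otimes u$. Plugging it into $\mathrm{EQ}_4$ gives $\operatorname{diag}(u_0^2,u_1^2)$. This matrix is singular or a multiple of an orthogonal matrix, so $u$ is aligned.

Finally, a gate with the non-real frame has the form $f=[f_0,f_1,-f_0,-f_1,\dots]$. If its arity $n$ is odd, plugging all legs into $\mathrm{EQ}_{n+1}$ gives the unary gate $(f_0,\pm f_1)$. If $n$ is even, plugging $n-1$ legs into $\mathrm{EQ}_n$ gives an invertible binary gate with a column $(f_0,f_1)$. In both cases, $(f_0,f_1)$ is aligned.

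Every signature in $\mathcal F$ is therefore a scalar multiple of a function that is supported on an affine subspace of $\mathbb F_2^n$, and equals $(-1)^{h(x)}$ there for a polynomial $h$ of degree at most two. So $Z$ is a known multiple of a quadratic exponential sum over $\mathbb F_2$. Such sums are computable in polynomial time [7]. ∎

*Proof of Theorem 3.* By Lemma 20, we may assume that $\mathcal F$ has a rank-three gate. Take $\Omega$ from Lemma 19, with $2n$ occurrences of $\varepsilon$, and take $R$ from Lemma 18.

Replace these occurrences by the ports $e_1,\dots,e_{2n}$ of the straight ring and of the twisted ring. This yields instances $I_0,I_1$ of $\mathrm{Holant}(\mathcal F)$. Lemma 9 with $u=1$ gives

$$Z(I_0)-Z(I_1)=2(2r)^nZ(\Omega)=2(2r)^nc\cdot\operatorname{gap}(C).$$

The factor is nonzero, real and computable in polynomial time. If it is negative, we exchange the two instances. ∎

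## 6 Parity separation in action

*Proof of Theorems 4 and 5.* If $Z$ is in FP, then equality testing is in P, and so is comparison when the weights are real. Otherwise, parity separation reduces $\operatorname{gap}(C)=0$ to equality testing. For real weights, it also reduces $\operatorname{gap}(C)>0$ to comparison. These two circuit problems are complete for $\mathsf{C_=P}$ and PP.

For membership, fix a rational basis $\theta_1,\dots,\theta_d$ of the field generated by the weights. After clearing denominators, $Z(I_0)-Z(I_1)$ becomes $\sum_ig_i\theta_i$. Each $g_i$ is an exponential sum of polynomial-time computable integers, and hence a GapP function [13]. Equality holds exactly if the GapP function $\sum_ig_i^2$ vanishes.

If $\sum_ig_i\theta_i$ is nonzero, a norm bound shows that its absolute value is at least $2^{-\mathrm{poly}(m)}$. For real weights, we can therefore replace the $\theta_i$ by rational approximations with polynomially many bits and compare the result with half of this bound. This is a PP predicate.

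For the lower bound, let $\phi$ be a CNF formula and put $C(s,x)=s\wedge\neg\phi(x)$. Then $\operatorname{gap}(C)$ is twice the number of satisfying assignments of $\phi$. The instances $I_0,I_1$ have size linear in the length of $\phi$, and either test decides satisfiability. ∎

*Proof of Corollary 6.* For the first item, the adjacency matrix $A$ of $H$ is not block-rank-one, so we can use it in Lemma 12. Since $A^{\circ s}=A$, every edge of $G_b$ is replaced by a fixed number of internally disjoint paths of even length at least four. The resulting graph is simple and bipartite.

For the second item, choose real vectors $a,b$ with $\langle a,a\rangle=\langle b,b\rangle=\beta$ and $\langle a,b\rangle=1$. The Ising partition function on cubic multigraphs is the Holant of $a^{\otimes3}+b^{\otimes3}$.

For the third item, use the signatures $[1,1,0,0]$, $[0,1,0,0]$, $[0,1,1,1]$ and $[3,0,1,0,3]$. The last one gives $2^{|V|}$ times the number of Eulerian orientations, and our two instances have equally many vertices.

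None of these five signatures has a frame of the kind allowed by Step 2 of Lemma 20. Each therefore yields a rank-three gate. ∎

## 7 Conclusion and future work

In both families studied here, a problem is either tractable or lets us read off the gap of a circuit, up to a nonzero factor, from one subtraction. Equality testing and comparison therefore follow the same dividing line as evaluation.

Lemmas 18 and 19 use neither real values nor symmetric signatures, only the existence of a rank-three gate. We have not carried out the classification needed to extend Theorem 3 to complex symmetric signatures. Signatures without any symmetry seem to need a new idea: a connected network of them has no nontrivial automorphism that fixes a leg, so even gates cannot arise from automorphisms. Is equality testing nevertheless $\mathsf{C_=P}$-complete for every hard Boolean Holant problem in [17]? It would also be interesting to know what happens on planar inputs, where the twist is not directly available.
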